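\documentclass[11pt]{article}
\usepackage[total={6.6in,8.8in}]{geometry}
\usepackage{amsmath,amsthm,amssymb,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\renewcommand\Re{\operatorname{Re}}
\renewcommand\Im{\operatorname{Im}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\gap}{\mathfrak{d}}
\newcommand{\ga}[1]{\langle #1\rangle}

\title{The Exact Exponent in Generalized Gaussian Estimates and Local Limit Theorems for Convolution Powers on $\Z^d$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Alves, Randles and Valdovinos proved generalized Gaussian estimates and local limit theorems for convolution powers of complex functions on $\Z^d$. Their exponent is an unspecified multiple of a Legendre-Fenchel transform. Under the same hypotheses, we prove these results with an exponent that is exact near the drifts, and we give a matching lower bound for the convolution powers in every direction. The exponent is a minimax over contours. It is continuous and semi-algebraic, but need not be convex. For every finitely supported function whose support is not contained in a hyperplane, we also prove upper and lower bounds that hold on the whole lattice and agree up to a power of $n$, the lower bound being for the maximum over a window of bounded size.
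\end{abstract}

\section{Introduction and Main Results}

In this article, we determine the exponential rate at which the convolution powers of a complex function on $\Z^d$ decay away from their peaks. P. H. Alves, E. Randles and J. M. Valdovinos \cite{ARV}, extending \cite{RSC17,CF22,CF24,Co25}, obtained Gaussian-type estimates and local limit theorems of all orders with exponent $MR^\#$. Here $R^\#$ is a Legendre-Fenchel transform and $M>0$ is an unspecified constant. We replace $MR^\#$ by a function $\I_P$ and show that it cannot be increased in any direction. For finitely supported functions we go further: with no hypothesis on the Fourier transform, we obtain two-sided estimates that hold everywhere and lose only a power of $n$.

For $\phi\in\ell^1(\Z^d)$, write $\widehat\phi(\xi)=\sum_x\phi(x)e^{ix\cdot\xi}$ and $\T^d=\R^d/2\pi\Z^d$. The $n$th convolution power of $\phi$ is
\begin{equation}\label{eq:inv}
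\phi^{(n)}(x)=\frac1{(2\pi)^d}\int_{\T^d}\widehat\phi(\xi)^ne^{-ix\cdot\xi}\,d\xi .
\end{equation}
As in \cite{ARV}, $\mathcal H_d^*$ is the set of those $\phi$ for which $\widehat\phi$ is holomorphic near $\T^d$ and $\max_{\T^d}|\widehat\phi|=1$, and $\Omega(\phi)=\{\xi\in\T^d:|\widehat\phi(\xi)|=1\}$.

Chains are finite singular chains with complex coefficients, taken to be $C^1$ when we integrate over them. The \emph{mass} of a $d$-chain is its $d$-dimensional volume, counted with the absolute values of the coefficients. The letters $c,C$ denote positive constants, independent of $n$ and $x$, which may change from line to line.

\subsection{The Rate Function of a Positive-Homogeneous Polynomial}

A complex polynomial $P$ on $\R^d$ is \emph{positive-homogeneous} if $R=\Re P$ is positive off the origin and $P(r^E\xi)=rP(\xi)$ for all $r>0$ and some real matrix $E$. By \cite[Proposition 1.2]{ARV}, we may take $E$ diagonalizable with eigenvalues $1/2m_1,\dots,1/2m_d$, where $m_j\in\mathbb N_+$. Put $\mu=\operatorname{tr}E$ and $m=\operatorname{lcm}(m_1,\dots,m_d)$. For a real function $G$ on $\R^d$, let $G^\#(y)=\sup_\theta\{y\cdot\theta-G(\theta)\}$. We set
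\[
f_w(z)=P(z)+iw\cdot z,\qquad H_P^t(x)=\frac1{(2\pi)^d}\int_{\R^d}e^{-tP(\xi)-ix\cdot\xi}\,d\xi,\qquad S(\theta)=\max_{\xi\in\R^d}\{-\Re P(\xi-i\theta)\}.
\]
Thus $H_P^t(ty)$ is an integral of $e^{-tf_y}$. Translating the contour gives the decay rate $S^\#(y)$. The following definition allows all contours.

\begin{definition}
For $w\in\CC^d$, $\I_P(w)$ is the supremum of those $s\in\R$ such that every sufficiently large sphere of $\R^d$ centered at $0$ is the boundary of a chain in $\{z\in\CC^d:\Re f_w(z)>s\}$.
\end{definition}

\begin{proposition}\label{prop:rate}
The function $\I_P$ is finite, continuous and semi-algebraic, and $\I_P(r^{I-E^\top}w)=r\I_P(w)$ for $r>0$. Its restriction to $\R^d$ satisfies $cR^\#\le\I_P\le CR^\#$ and $\I_P^\#=S$. In particular, $S^\#$ is its largest convex minorant.
\end{proposition}

\noindent The proof is in the appendix. In Section \ref{sec:ex} we show that $\I_P$ need not be convex, even for a real quartic in the plane. So no Legendre-Fenchel transform can be the exact exponent in general.

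\subsection{Hypotheses and Main Results}

Our first two theorems have exactly the hypotheses of \cite{ARV}:
\begin{itemize}
\item[(H)] $\phi\in\mathcal H_d^*$, $\Omega(\phi)=\{\xi_1,\dots,\xi_K\}$, and for each $k$ and small $\xi$,
\[
\operatorname{Log}\big(\widehat\phi(\xi_k+\xi)/\widehat\phi(\xi_k)\big)=i\alpha_k\cdot\xi-P_k(\xi)+\Upsilon_k(\xi),
\]
where $\alpha_k\in\R^d$, $P_k$ is positive-homogeneous and $\Upsilon_k(\xi)=o(R_k(\xi))$ as $\xi\to0$ in $\R^d$.
\end{itemize}
From now on $R_k,S_k,\mu_k,m_k$ denote the objects $R,S,\mu,m$ attached to $P_k$. Dropping the index, the assumption on $\Upsilon$ gives expansions
\[
\psi(\tau,z):=\tau^{-2m}\Upsilon(\tau^{2mE}z)=\sum_{\lambda\ge1}\tau^\lambda U_\lambda(z),\qquad e^{t\psi(\tau,z)}=\sum_{\lambda\ge0}\tau^\lambda q_\lambda(t,z),
\]
in which $U_\lambda$ and $q_\lambda$ are polynomials and $U_\lambda(r^Ez)=r^{1+\lambda/2m}U_\lambda(z)$; see \cite[Section 3]{ARV}. The operators $Q_\lambda^n=q_\lambda(n,i\partial)$ are those written with Bell polynomials in \cite{ARV}. For integers $\lambda_1,\dots,\lambda_K\ge-1$, put
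\[
\mathcal R^n(x)=\phi^{(n)}(x)-\sum_{k=1}^K\sum_{\lambda=0}^{\lambda_k}e^{-ix\cdot\xi_k}\widehat\phi(\xi_k)^n(Q_{\lambda,k}^nH_{P_k}^n)(x-n\alpha_k).
\]
When every $\lambda_k=-1$, this is $\phi^{(n)}(x)$. The Gaussian estimate and the local limit theorem of \cite{ARV} say that, for $|x|\le Ln$ and some constants $M_k>0$,
\begin{equation}\label{eq:ARV}
|\mathcal R^n(x)|\le\sum_{k=1}^K\frac{C}{n^{\mu_k+(\lambda_k+1)/2m_k}}\exp\Big(-nM_kR_k^\#\Big(\frac{x-n\alpha_k}n\Big)\Big).
\end{equation}
Our estimates are written in terms of
\[
t_k=t_k(n,x)=n\,\I_{P_k}\Big(\frac{x-n\alpha_k}{n}\Big).
\]

\begin{theorem}\label{thm:LLT}
Assume (H) and let $\lambda_1,\dots,\lambda_K\ge-1$. There are $b,c,C,N>0$ and $\delta\in(0,1)$ such that, for all $n\in\mathbb N_+$ and $x\in\Z^d$,
\[
|\mathcal R^n(x)|\le Ce^{-cn}+C\sum_{k:\,t_k\le\delta n}\frac{(1+t_k)^N}{n^{\mu_k+(\lambda_k+1)/2m_k}}\exp\Big(-t_k+t_k\Big(\frac{t_k}n\Big)^b\Big).
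\]
\end{theorem}

\noindent By Proposition \ref{prop:rate}, this implies \eqref{eq:ARV}. The correction $t_k(t_k/n)^b$ plays the role of the Cram\'er series in probability, and is bounded for $t_k\le n^{b/(1+b)}$. One might hope to take $N=0$ in the Gaussian estimate, but Section \ref{sec:ex} gives a counterexample in every dimension $d\ge5$. The next theorem shows that $t_k$ is the true exponent of $\phi^{(n)}$, in every direction and throughout the range.

\begin{theorem}\label{thm:lower}
Assume (H). For each $k$ and $\epsilon\in(0,1)$ there are $T,\delta>0$ with the following property. If $T\le t_k=t_k(n,x)\le\delta n$, then there is $x'\in\Z^d$ with
\[
nR_k^\#\Big(\frac{x'-x}n\Big)\le\epsilon t_k\qquad\text{and}\qquad|\phi^{(n)}(x')|\ge n^{-\mu_k}e^{-(1+\epsilon)t_k}.
\]
\end{theorem}

\noindent In particular, we can identify the best constants in \eqref{eq:ARV}.

\begin{corollary}
Assume (H) and put $M_k^*=\min_{y\ne0}S_k^\#(y)/R_k^\#(y)$. If $M_k<M_k^*$ for all $k$, then \eqref{eq:ARV} holds for $x/n$ in a neighborhood of $\{\alpha_1,\dots,\alpha_K\}$. If $\alpha_k$ differs from the other drifts and $M_k>M_k^*$, then \eqref{eq:ARV} with $\lambda_1=\dots=\lambda_K=-1$ fails in every neighborhood of $\alpha_k$.
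\end{corollary}
\begin{proof}
As $R_k^\#$ is convex, Proposition \ref{prop:rate} shows that $MR_k^\#\le\I_{P_k}$ if and only if $M\le M_k^*$. The first claim follows from Theorem \ref{thm:LLT}, since near $\alpha_k$ the $k$th term of \eqref{eq:ARV} absorbs all exponentially small terms. For the second, take $y$ with $\I_{P_k}(y)=1<M_kR_k^\#(y)$. Apply Theorem \ref{thm:lower}, with $\epsilon$ small, at a lattice point nearest to $n\alpha_k+nr^{I-E_k^\top}y$, where $r=n^{-1/2}$, and let $n\to\infty$.
\end{proof}

\noindent For $P=|\xi|^{2m}$ one gets $M^*=\sin(\pi/(4m-2))$, the constant known for polyharmonic heat kernels \cite{EP,BD}. For heat kernels on $\R^d$, Evgrafov and Postnikov \cite{EP} found the asymptotics when the symbol is strongly convex. The function $S$ and the convex estimate it yields are due, for homogeneous symbols, to Gindikin and Fedoryuk \cite{GF73,GF74}, who located the saddle points when $S$ is smooth and showed that it need not be. Families of planar fourth-order symbols are treated in \cite{BB,BK}. Here no convexity, smoothness or nondegeneracy is assumed.

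We now turn to the whole range of $x$. Let $\phi$ be finitely supported and let $\Delta$ be the convex hull of its support. Put $X=\CC^d/2\pi\Z^d$ and, for $v\in\R^d$ and $\zeta=\xi-i\theta\in X$,
\[
g_v(\zeta)=v\cdot\theta-\log|\widehat\phi(\zeta)|\in(-\infty,\infty].
\]
The integrand of \eqref{eq:inv} has modulus $e^{-ng_{x/n}}$ on $X$. A subset of $X$ \emph{carries the torus} if it contains a cycle homologous in $X$ to $\T^d$. Define
\[
\I_\phi(v)=\sup\{s:\ \{g_v>s\}\text{ carries the torus}\}.
\]

\begin{theorem}\label{thm:global}
Let $\phi:\Z^d\to\CC$ be finitely supported and suppose that $\Delta$ has non-empty interior. Then $\I_\phi$ is lower semicontinuous, bounded on $\Delta$ and equal to $+\infty$ off $\Delta$. There are $C,N>0$ such that, for all $n\in\mathbb N_+$ and $x\in\Z^d$,
\begin{align}
|\phi^{(n)}(x)|&\le Cn^{2d}e^{-n\I_\phi(x/n)},\label{eq:gup}\\
\max_{|x'-x|\le C}|\phi^{(n)}(x')|&\ge C^{-1}n^{-N}e^{-n\I_\phi(x/n)}.\label{eq:glow}
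\end{align}
\end{theorem}

\noindent This theorem does not assume (H); under (H) the condition on $\Delta$ is automatic. A window is needed in \eqref{eq:glow} because $\phi^{(n)}$ may have zeros in $n\Delta$. For a probability distribution, $\I_\phi$ is Cram\'er's rate function.

Minimax heights of cycles and decompositions into saddle point contributions are familiar from Pham's work \cite{Pham} and from analytic combinatorics in several variables \cite{PW,BMP}. There they give asymptotics in directions without critical points at infinity. Theorem \ref{thm:global} is uniform: it includes degenerate saddle points, critical points at infinity and the boundary of $\Delta$. Our use of resolution of singularities follows Duistermaat and van der Kallen \cite{DK}. The proof of \eqref{eq:glow} is a quantitative form of the duality behind twisted period relations \cite{CM}.

We do not determine the best values of $N$ and $b$. When $\phi$ has infinite support, we determine the exponent only to leading order near the drifts.

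\subsection{Article Structure}

Section \ref{sec:main} deduces the three theorems from five key lemmas. Section \ref{sec:tech} collects technical tools, and Section \ref{sec:key} proves the key lemmas. Section \ref{sec:ex} contains two examples, and the appendix proves Proposition \ref{prop:rate}.

\section{Proofs of Theorems \ref{thm:LLT}, \ref{thm:lower} and \ref{thm:global}}\label{sec:main}

Assume (H), fix $k$ and drop it from the notation. Put $\ga z=R(\Re z)+R(\Im z)$, so that $\ga{r^Ez}=r\ga z$. Fix a closed ball $B\subset\R^d$ centered at $0$ such that $R\ge6$ outside its interior. A chain \emph{spans} $\partial B$ if its boundary lies in $\partial B$ and is homologous there to the boundary of $B$.

\begin{lemma}\label{lem:chain}
There are $a,C>0$ and $\rho_0\ge1$ with the following property. If $y\in\R^d$, $\I_P(y)\le1$ and $\rho\ge\rho_0$, then $\partial B$ is spanned by a chain in $\{\ga z\le\rho\}$, of mass at most $C\rho^d$, on which $\Re f_y\ge\I_P(y)-C\rho^{-a}$.
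\end{lemma}

\begin{lemma}\label{lem:saddle}
For each $y$ in a dense subset of $\{y\in\R^d:\I_P(y)<2\}$, there are an open ball $V\supset B$ in $\CC^d$, $u\in\R^d$, $J\in\mathbb N_+$ and $c,C,T,\epsilon_0>0$ with the following property. If $\tilde f$ is holomorphic on $V$, $\sup_V|\tilde f-f_y|\le\epsilon'\le\epsilon_0$, $|\tilde u-u|\le\epsilon_0$ and $t\ge T$, then
\[
\max_{0\le l<J}\Big|\int_Be^{-t\tilde f(z)-il\tilde u\cdot z}\,dz\Big|\ge ct^{-d/2}e^{-t(\I_P(y)+C\epsilon')}.
\]
\end{lemma}

Take $\eta_0$ and $C_1$ from Lemma \ref{lem:rem}. Let $\mathscr D=\{\xi\in\R^d:R(\xi)\le\eta^{2m}\}$, where $\eta\le\min\{\eta_0,1/(2C_1)\}$ is so small that the sets $\xi_k+\mathscr D_k$ embed disjointly in $\T^d$. Off these sets $|\widehat\phi|\le e^{-c}$, so
\begin{equation}\label{eq:split}
\phi^{(n)}(x)=\sum_{k=1}^Ke^{-ix\cdot\xi_k}\widehat\phi(\xi_k)^n\mathcal J_k+O(e^{-cn}),\qquad
\mathcal J=\frac1{(2\pi)^d}\int_{\mathscr D}e^{n(\Upsilon-P)(\xi)-i(x-n\alpha)\cdot\xi}\,d\xi.
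\end{equation}
Given $t\ge1$, put $r=t/n$ and $\tau=r^{1/2m}$, and define $y=y(x)$ by $x=n\alpha+t\,r^{-E^\top}y$. Then $t_k=t\I_P(y)$, and the substitution $\xi=r^Ez$ gives
\begin{equation}\label{eq:scaled}
\mathcal J=\frac{r^\mu}{(2\pi)^d}\int_{r^{-E}\mathscr D}e^{-tf_y(z)+t\psi(\tau,z)}dz,\quad
(Q^n_\lambda H_P^n)(x-n\alpha)=\frac{r^\mu\tau^\lambda}{(2\pi)^d}\int_{\R^d}q_\lambda(t,z)e^{-tf_y(z)}dz.
\end{equation}
We always take $r$ so small that $B\subset r^{-E}\mathscr D$. On $r^{-E}\mathscr D$ we have $\tau\ga z^{1/2m}\le\eta$, hence $|\psi(\tau,z)|\le R(z)/2$.

\begin{proof}[Proof of Theorem \ref{thm:LLT}]
Let $\delta$ be small. We may assume $n\ge1/\delta$, since the term $Ce^{-cn}$ covers bounded $n$. Write $\Lambda=\lambda_k$, and let $\mathcal E=\mathcal J-\sum_{\lambda\le\Lambda}(Q_\lambda^nH_P^n)(x-n\alpha)$. Use \eqref{eq:scaled} with $t=\min\{\max\{t_k,1\},\delta n\}$, so that $r\le\delta$.

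On $\R^d\setminus B$, the integrand of $\mathcal E$ is at most $C\tau^{\Lambda+1}(1+tR)^{2\Lambda+2}e^{-tR/2}$. Inside $r^{-E}\mathscr D$ this follows from \eqref{eq:rem}. Outside it follows from \eqref{eq:q}, because there $\tau\ga z^{1/2m}\ge\eta$. As $R\ge6$ off $B$,
\begin{equation}\label{eq:E}
\mathcal E=\frac{r^\mu}{(2\pi)^d}\int_Be^{-tf_y}\Big(e^{t\psi(\tau,z)}-\sum_{\lambda\le\Lambda}\tau^\lambda q_\lambda(t,z)\Big)dz+O(r^\mu\tau^{\Lambda+1}e^{-2t}).
\end{equation}
The integrand is holomorphic on the contractible set $\{\tau\ga z^{1/2m}<\eta_0\}$. We may therefore replace $B$ by any chain in this set that spans $\partial B$.

Suppose first that $t_k\le\delta n$, so that $\I_P(y)\le1$. Use the chain of Lemma \ref{lem:chain} with
\[
\rho=\rho_0\min\{t^{1/a},\tau^{-1/(a+2)}\}.
\]
This is allowed because $\tau\rho^{1/2m}\le C\tau^{1/2}<\eta_0$ for small $\delta$. We have $t\rho^{-a}\le1+t\tau^{a/(a+2)}$ and $t\tau\rho^2\le Ct\tau^{a/(a+2)}$, and $\rho\le\rho_0t^{1/a}$. Hence \eqref{eq:rem} gives, for some $N'$,
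\[
|\mathcal E|\le Cr^\mu\tau^{\Lambda+1}t^{N'}\exp\big(-t_k+Ct\tau^{a/(a+2)}\big).
\]
Fix $0<b<a/(2m(a+2))$. For small $\delta$ we have $C\tau^{a/(a+2)}\le r^b$. Since $r^\mu\tau^{\Lambda+1}=(t/n)^{\mu+(\Lambda+1)/2m}$ and $t=\max\{t_k,1\}$, we obtain the $k$th term in the theorem.

Suppose now that $t_k>\delta n$. Then $t=\delta n$ and $\I_P(y)>1$, so $|y|\ge c$. Let $\theta=\eta_1y/|y|$, and replace $B$ by $B-i\theta$ together with the cylinder $\partial B-i[0,1]\theta$. On $B-i\theta$, inequality \eqref{eq:RSC} gives $\Re f_y\ge c\eta_1-C\eta_1^2$. On the cylinder, $\Re f_y\ge1$ if $\eta_1$ is small. So for a suitable $\eta_1$ we have $\Re f_y\ge c_0>0$ on the whole chain, with $c_0$ independent of $\delta$. By \eqref{eq:rem}, the integral in \eqref{eq:E} is at most $Ct^{\Lambda+1}e^{-t(c_0-C\tau)}$. Thus $\mathcal E=O(e^{-cn})$ for small $\delta$. Summing over $k$ in \eqref{eq:split} completes the proof.
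\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
Take $t=t_k$, so that $y=y(x)$ lies in the compact set $\{\I_P=1\}$. There is a finite set of points to which Lemma \ref{lem:saddle} applies, independent of $y$, one of which, $y_0$, satisfies $R^\#(y_0-y)<\epsilon/2$ and $\I_P(y_0)<1+\epsilon/2$. Let $V,u,J$ belong to $y_0$. Below, $o(1)$ refers to $r\to0$, uniformly in $t\ge1$. Since $\|r^E\|=O(\tau)$, there are $x_0,h\in\Z^d$ with $y(x_0)=y_0+o(1)$ and $\tilde u:=r^{E^\top}h=u+o(1)$.

We next filter out the other points of $\Omega(\phi)$. Let $p(\xi)=\prod_j\cos^2(\xi_j/2)$, and define $\chi$ by $\widehat\chi(\xi)=p(\xi-\xi_k)$. Then $\chi$ is supported in $\{-1,0,1\}^d$ and $\|\chi\|_1=1$. Let $\ell=\lceil A(t+\log n)\rceil$, with the constant $A$ so large that $\widehat\chi^{\,\ell}\le n^{-\mu}e^{-2t}$ off $\xi_k+\mathscr D$. As in \eqref{eq:scaled},
\[
|\phi^{(n)}*\chi^{(\ell)}(x_0+lh)|=\frac{r^\mu}{(2\pi)^d}\Big|\int_Be^{-t\tilde f(z)-il\tilde u\cdot z}dz\Big|+O(r^\mu e^{-2t}),
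\]
where $\tilde f(z)=f_{y(x_0)}(z)-\psi(\tau,z)-(\ell/t)\operatorname{Log}p(r^Ez)$. Since $\ell/t=O(1+\log(1/r))$, we have $\tilde f=f_{y_0}+o(1)$ on $V$.

By Lemma \ref{lem:saddle}, if $T$ is large and $\delta$ small, the left side is at least $r^\mu e^{-(1+\epsilon)t}\ge n^{-\mu}e^{-(1+\epsilon)t}$ for some $l<J$. As $\|\chi^{(\ell)}\|_1\le1$, the same lower bound holds for $|\phi^{(n)}(x')|$ at some $x'$ with $|x'-x_0-lh|_\infty\le\ell$. Finally, $y(x')=y_0+o(1)+O(1/t)$, so $nR^\#((x'-x)/n)=tR^\#(y(x')-y)\le\epsilon t$.
\end{proof}

Now let $\phi$ be as in Theorem \ref{thm:global}. In Section \ref{ssec:res} we attach to $\phi$ a finite set $\mathcal A$ of non-zero affine functions on $\R^d$ with integer coefficients, including equations for the facets of $\Delta$. Put
\[
\gap(v)=\min\big(\{1\}\cup\{|a(v)|:a\in\mathcal A\}\big).
\]

\begin{lemma}\label{lem:cycle}
The function $\I_\phi$ is lower semicontinuous, bounded on $\Delta$ and $+\infty$ off $\Delta$. For $v\in\Delta\cap n^{-1}\Z^d$, there is a cycle homologous to $\T^d$, of mass at most $Cn^{2d}$, on which $g_v\ge\I_\phi(v)-1/n$.
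\end{lemma}

\begin{lemma}\label{lem:dual}
There are $K_0,C,N\ge1$ such that \eqref{eq:glow} holds whenever $x\in n\Delta$ and $\gap(x/n)\ge K_0/n$.
\end{lemma}

\begin{lemma}\label{lem:move}
For each $K_0\ge1$ there is $C$ such that, if $n\ge C$ and $x\in n\Delta\cap\Z^d$, some $x'\in n\Delta\cap\Z^d$ satisfies $|x'-x|\le C$, $\gap(x'/n)\ge K_0/n$ and $n\I_\phi(x'/n)\le n\I_\phi(x/n)+C\log n$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:global}]
Both bounds are trivial for $x\notin n\Delta$. For $x\in n\Delta$, integrating over the cycle of Lemma \ref{lem:cycle} in \eqref{eq:inv} gives \eqref{eq:gup}. Lemmas \ref{lem:dual} and \ref{lem:move} give \eqref{eq:glow} for large $n$. For bounded $n$, enlarge $C$ until the window contains the support of $\phi^{(n)}$, which is not empty.
\end{proof}

\section{Preliminary Technical Estimates}\label{sec:tech}

\subsection{The remainder}

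We recall from \cite[Proposition 8.13]{RSC17} that
\begin{equation}\label{eq:RSC}
\Re P(\xi-i\theta)\ge cR(\xi)-CR(\theta)\qquad(\xi,\theta\in\R^d).
\end{equation}
Note also that $R(\theta)=O(|\theta|^2)$ near $0$, and that $R(\xi)\ge c|\xi|^2$ for large $\xi$.

\begin{lemma}\label{lem:rem}
Let $\Lambda\ge-1$. For $\tau,t>0$ and $z\in\CC^d$, put $h=\tau\ga z^{1/2m}$. Then
\begin{equation}\label{eq:q}
\tau^\lambda|q_\lambda(t,z)|\le C_\lambda h^\lambda(1+t\ga z)^\lambda.
\end{equation}
There are $\eta_0,C_1>0$ such that, on $\{h\le\eta_0\}$, $\psi(\tau,\cdot)$ is holomorphic, $|\psi(\tau,z)|\le C_1h\ga z$, and
\begin{equation}\label{eq:rem}
\Big|e^{t\psi(\tau,z)}-\sum_{\lambda\le\Lambda}\tau^\lambda q_\lambda(t,z)\Big|\le Ch^{\Lambda+1}(1+t\ga z)^{\Lambda+1}e^{C_1th\ga z}.
\end{equation}
\end{lemma}
\begin{proof}
Cauchy's estimates on the compact set $\{\ga z=1\}$ and homogeneity give $|U_\lambda(z)|\le C_0\ga z^{1+\lambda/2m}(2\eta_0)^{-\lambda}$ for small $\eta_0$. This bounds $\psi$. It also shows that the series for $e^{t\psi}$ is majorized termwise by that of $M(s)=\exp(C_0t\ga zs/(1-s))$ at $s=h/(2\eta_0)$, which gives \eqref{eq:q}. For $s\le1/2$, the terms of $M$ of order greater than $\Lambda$ sum to at most $s^{\Lambda+1}M^{(\Lambda+1)}(s)$, which gives \eqref{eq:rem}.
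\end{proof}

\subsection{Chains of controlled mass}

``Definable'' means definable in the real exponential field, which is o-minimal \cite{Wilkie}. The triviality theorem \cite[Chapter 9]{vdD} says that the parameter set of a definable family of pairs of sets splits into finitely many definable pieces, over each of which the family is definably a product. The same holds with ``semi-algebraic'' throughout. Consequently, in a semi-algebraic family of pairs, any condition that depends only on the homeomorphism type of the pair defines a semi-algebraic set of parameters.

\begin{lemma}\label{lem:tame}
Let $(Z_p,Z_p')$ be a definable family of pairs of compact subsets of $\R^q$. There is $C$ such that, for each $p$, $H_d(Z_p,Z'_p)$ is spanned by $C^1$ chains with integer coefficients and mass at most $C(\operatorname{diam}Z_p)^d$.
\end{lemma}
\begin{proof}
We may assume that the family is the image of one triangulated pair under a definable family of homeomorphisms $h_p$. Fix integral simplicial chains spanning the homology of that pair. The images $W_p$ of its $d$-skeleton form a definable family of sets of dimension at most $d$. Hence the finite intersections of $W_p$ with affine $(q-d)$-planes have uniformly bounded cardinality, and the Cauchy-Crofton formula bounds the $d$-volume of $W_p$ by $C(\operatorname{diam}Z_p)^d$. The images of the fixed chains lie in $W_p$ and have bounded multiplicities. By \cite{CP}, $W_p$ has a triangulation by $C^1$ maps that is compatible with the images of the simplices. Subdividing gives homologous $C^1$ chains with the same multiplicities.
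\end{proof}

\subsection{Deformations near infinity}\label{ssec:res}

Let $\phi$ be as in Theorem \ref{thm:global}. Through $z_j=e^{i\zeta_j}$ we identify $X$ with $(\CC^*)^d$, and $\widehat\phi$ with $F(z)=\sum_x\phi(x)z^x$. Note that $|z_j|=e^{\theta_j}$. Mass is measured in the flat metric of $X$, and Lemma \ref{lem:tame} is applied through the isometric embedding $\zeta\mapsto(e^{i\xi_1},\dots,e^{i\xi_d},\theta)$. Put $\Psi=\sum_j\log(2\cosh\theta_j)$. This function is proper, has bounded gradient and satisfies $\Psi\ge|\theta|$.

By Hironaka's theorem \cite{Hi}, $X\setminus\{F=0\}$ is the complement of a simple normal crossings divisor in a smooth projective variety on which each $z_j$ extends to a holomorphic map into $\mathbb P^1$. Cover this variety by finitely many unit polydiscs. We take each to be relatively compact in a chart with coordinates $w$, in which the divisor is $\{w_1\cdots w_p=0\}$ and, for each $j$, one of $z_j^{\pm1}$ is holomorphic. There $F$ and the $z_j$ are Laurent monomials in $w_1,\dots,w_p$ times units. With $\ell_i=-\log|w_i|>0$, it follows that
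\[
g_v=\sum_{i\le p}a_i(v)\ell_i+h_v,\qquad\Psi=\sum_{i\le p}b_i\ell_i+h.
\]
Here $a_i(v)=\operatorname{ord}_iF-\sum_jv_j\operatorname{ord}_iz_j$, the $b_i$ are non-negative integers, and $h_v,h$ are bounded in $C^1$ on the polydisc, uniformly for $v\in\Delta$. No $a_i$ is identically zero, because along each component of the divisor one of $F,z_1,\dots,z_d$ tends to $0$ or $\infty$. We let $\mathcal A$ consist of all the $a_i$, together with integral equations for the facets of $\Delta$.

Let $e_i$ be the radial vector field $\partial/\partial\ell_i$. Uniformly for $v\in\Delta$,
\begin{equation}\label{eq:radial}
e_ig_v=a_i(v)+O(e^{-\ell_i}),\qquad e_i\Psi=b_i+O(e^{-\ell_i}).
\end{equation}
The conditions imposed on vector fields below are convex, so local choices can be patched by a partition of unity.

\begin{lemma}\label{lem:penalty}
There are $c_2,C_2>0$ with the following property. Let $v\in\Delta$, $0<\delta\le\gap(v)$ and
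\[
\tilde g=g_v+c_2\delta(\Psi-\Psi_0)_+,\qquad\Psi_0=C_2\log(2/\delta).
\]
If $\{\tilde g>s\}$ carries the torus, then $\I_\phi(v)\ge s$.
\end{lemma}
\begin{proof}
Take $C_2$ large. At any point with $F\ne0$ and $\Psi>\Psi_0-1$, some $\ell_i$ is so large that the error in \eqref{eq:radial} is less than $\delta/2$. Patching the fields $\operatorname{sgn}(a_i(v))e_i$ gives a field $V$ on this region with $Vg_v\ge\delta/2$ and $|V\Psi|\le C$. Multiply it by a cutoff that equals $1$ on $\{\Psi\ge\Psi_0,\,g_v\le s+1\}$ and is supported in $\{\Psi>\Psi_0-1,\,g_v<s+2\}$. The result is a smooth field on $X$, which is complete because $\Psi$ is proper.

With $c_2=1/(2C)$, both $g_v$ and $\tilde g$ are non-decreasing along the flow. Consider a trajectory starting on a given cycle in $\{\tilde g>s\}$. If it meets $\{\Psi\le\Psi_0\}$, where $g_v=\tilde g$, then $g_v>s$ from that time on. Until then, $g_v$ grows at rate at least $\delta/2$ as long as $g_v\le s+1$. So the flow moves the whole cycle into $\{g_v>s\}$ in finite time.
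\end{proof}

\begin{lemma}\label{lem:depth}
For each $C_0$ there is $C$ with the following property. If $v\in\Delta\cap n^{-1}\Z^d$, $|s|\le C_0$ and $\{g_v>s\}$ carries the torus, then so does $\{g_v\ge s-1/(2n),\ \Psi\le Cn^2\}$.
\end{lemma}
\begin{proof}
Let $L=C_3n^2$ with $C_3$ large, and consider a point with $\Psi>L$ and $|g_v-s|<2$. Choose $i$ with $b_i\ge1$ and $\ell_i>c\Psi$. If $a_i(v)=0$, take $V=-e_i$. Otherwise $|a_i(v)|\ge1/n$, so $|a_i(v)|\ell_i>c\Psi/n$, which is much larger than $|g_v|+|h_v|$. Hence there is $j$ with $a_i(v)a_j(v)<0$ and $\ell_j>c'\Psi/n$, and we take $V=-e_i-|a_i(v)/a_j(v)|e_j$. The ratio here is $O(n)$. In both cases, \eqref{eq:radial} gives $V\Psi\le-1/2$ and $|Vg_v|\le Cne^{-c\Psi/n}$ near the point.

Normalize so that $V\Psi=-1$, and patch with $-\nabla\Psi/|\nabla\Psi|^2$ on $\{g_v>s+1\}$. We get a field on $\{\Psi>L,\,g_v>s-2\}$ with $V\Psi=-1$, and with $Vg_v\ge-Cne^{-c\Psi/n}$ wherever $g_v\le s+1$. Let each point of the cycle flow until $\Psi\le L+1$. Along the way, $g_v$ can fall below $s$ by at most $\int_L^\infty Cne^{-cu/n}du$, which is less than $1/(2n)$ if $C_3$ is large. In particular, the trajectories remain in the domain of $V$, and the flow is the required homotopy.
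\end{proof}

\section{Proofs of the Key Lemmas}\label{sec:key}

\begin{proof}[Proof of Lemma \ref{lem:chain}]
Choose $\rho_0\ge1$ with $B\subset\{\ga z\le\rho_0\}$. For $\rho\ge\rho_0$, let $I_\rho(y)$ be the supremum of those $s\le2$ for which $\partial B$ bounds in $Z=\{\ga z\le\rho,\ \Re f_y\ge s\}$. This function is Lipschitz in $y$ for fixed $\rho$, and semi-algebraic in $(y,\rho)$. Since $\Re f_y\ge6$ on $\R^d\setminus B$, it increases to $\I_P(y)$ on the compact set $\{\I_P\le1\}\subset\R^d$ as $\rho\to\infty$.

As $\I_P$ is continuous, Dini's theorem shows that the convergence is uniform. The maximum of $\I_P-I_\rho$ is thus a semi-algebraic function of $\rho$ tending to $0$, so it is less than $C\rho^{-a}$ for some $a>0$. Apply Lemma \ref{lem:tame} to the pairs $(Z,\partial B)$ with $s=\I_P(y)-C\rho^{-a}$, noting that $\operatorname{diam}Z\le C\rho$. The boundary of one of the resulting chains is a non-zero integer multiple of the class of $\partial B$. Divide by this integer.
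\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:saddle}]
Over the complement of an algebraic hypersurface, the polynomial map $i\nabla P:\CC^d\to\CC^d$ is a proper unramified covering, possibly empty. Let $y$ be a real point of this complement with $s=\I_P(y)<2$. Then $f_y$ has finitely many critical points, all nondegenerate, and $|\nabla f_y|\ge c$ off a compact set. So $g=\Re f_y$ is a Morse function that satisfies the Palais-Smale condition, and all its critical points have index $d$.

Let $z_j$ be the critical points with $g(z_j)=s$. Near $z_j$ choose holomorphic coordinates $w$ in which $f_y=f_y(z_j)+w\cdot w$, and let $D_j=\{w\in\R^d:|w|^2\le\eta\}$. For small $\eta$, Morse theory \cite{Palais} shows that the discs $D_j$ span $H_d(\{g\ge s-\eta\},\{g\ge s+\eta\})$. Since $\partial B$ bounds in $\{g>s-\eta\}$, it is spanned by a chain $\sum_jn_jD_j+\gamma$ with $\gamma$ in $\{g\ge s+\eta\}$. Some $n_j$ is non-zero, by the definition of $s$. Keep only these indices, say $j=1,\dots,J$.

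Let $V$ be an open ball containing $B$ and this chain. Choose $u\in\R^d$ so that the numbers $e^{-iu\cdot z_j}$ are distinct. For small $\epsilon_0$, $\tilde f$ has a nondegenerate critical point $\tilde z_j=z_j+O(\epsilon')$. The saddle point method, applied on each $D_j$, gives uniformly in $\tilde f$ and $\tilde u$
\[
\int_Be^{-t\tilde f-il\tilde u\cdot z}dz=t^{-d/2}\sum_{j=1}^J\kappa_je^{-t\tilde f(\tilde z_j)}\big(e^{-il\tilde u\cdot\tilde z_j}+O(1/t)\big)+O(e^{-t(s+\eta/2)}),
\]
where $|\kappa_j|=|n_j|(2\pi)^{d/2}|\det\tilde f''(\tilde z_j)|^{-1/2}\ge c$. For $0\le l<J$, the brackets form a small perturbation of an invertible Vandermonde matrix. Since $\Re\tilde f(\tilde z_j)\le s+C\epsilon'$, the lemma follows.
\end{proof}

For the remaining lemmas we use the theorem of Duistermaat and van der Kallen \cite{DK}: if $0$ lies in the Newton polytope of a Laurent polynomial, then some positive power of it has a non-zero constant term.

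\begin{proof}[Proof of Lemma \ref{lem:cycle}]
Lower semicontinuity holds because cycles are compact. The tori $\T^d-i\theta$ show that $\I_\phi\ge-\log\|\phi\|_1$, and that $\I_\phi=+\infty$ off $\Delta$.

Next, $\I_\phi$ is finite at each rational point $v=x/n$ of $\Delta$. Otherwise, with $f=z^{-x}F^n$, the set $\{|f|\le\epsilon\}$ carries the torus for every $\epsilon>0$. By semi-algebraicity, so does $\{|f|\le\epsilon,\ |z_j|^{\pm1}\le\epsilon^{-A}\text{ for all }j\}$, for some $A$ and all small $\epsilon$. By Lemma \ref{lem:tame}, the constant term of $f^l$ is then $O(\epsilon^l|\log\epsilon|^d)$. It therefore vanishes for every $l\ge1$, contrary to \cite{DK}.

Call the components of $\Delta\cap\{\gap>0\}$ \emph{chambers}. They are finitely many open convex sets, their union is dense in $\Delta$, and $\gap$ is concave on each. If $v$ lies in a chamber and $|v'-v|\le c_2\gap(v)$, then $g_{v'}\le\tilde g+|v'-v|\Psi_0$ in the notation of Lemma \ref{lem:penalty}, with $\delta=\gap(v)$. Hence
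\[
\I_\phi(v')\le\I_\phi(v)+C_2|v'-v|\log(2/\gap(v)).
\]
So $\I_\phi$ is finite and locally Lipschitz on each chamber. Integrating along a segment, and using $\gap((1-u)v+uv')\ge u\gap(v')$, we get
\begin{equation}\label{eq:loglip}
|\I_\phi(v)-\I_\phi(v')|\le C|v-v'|\log(2/\gap(v'))\qquad\text{for $v,v'$ in the same chamber}.
\end{equation}
Thus $\I_\phi$ is bounded on each chamber, and on $\Delta$ by lower semicontinuity.

Lemma \ref{lem:depth} with $s=\I_\phi(v)-1/(2n)$ now shows that $\{g_v\ge\I_\phi(v)-1/n,\ \Psi\le Cn^2\}$ carries the torus. The sets $\{g_v\ge s,\Psi\le L\}$ form a definable family. By Lemma \ref{lem:tame}, our set contains an integral cycle of mass at most $Cn^{2d}$ whose class in $H_d(X;\Z)=\Z[\T^d]$ is not zero. Divide by the corresponding integer.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:dual}]
Let $v=x/n$ and $f=z^{-x}F^n=\sum_y\phi^{(n)}(x+y)z^y$, so that $|f|=e^{-ng_v}$. Suppose that $\phi$ is supported in $\{|y|_\infty\le\rho\}$, and put $W=\max_{|y|_\infty\le2d\rho}|\phi^{(n)}(x+y)|$. We construct a form controlled by $W$, and integrate it over a chain that has non-zero intersection number with the torus.

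\emph{Step 1: the form.} Consider forms whose coefficients in the basis $dz_j/z_j$ are Laurent polynomials. On these define
\[
\nabla_j\omega=F\,d\omega-\Big((n+j)\,dF-F\sum_ix_i\frac{dz_i}{z_i}\Big)\wedge\omega,\qquad\text{so that}\qquad d\Big(\frac\omega{fF^j}\Big)=\frac{\nabla_j\omega}{fF^{j+1}}.
\]
Then $\nabla_{j+1}\nabla_j=0$ and $\nabla_0f=0$, and $\nabla_j$ changes each exponent of a monomial by at most $\rho$. Let $\Pi_j^+$ and $\Pi_j^-$ be the projections onto the monomials $z^y$ with $y_j\ge0$ and $y_j<0$. Define $\omega_0=f$ and, for $1\le j\le d$,
\[
\omega_j=\nabla_{j-1}\Pi_j^+\omega_{j-1}=-\nabla_{j-1}\Pi_j^-\omega_{j-1}.
\]
The two expressions agree because $\nabla_{j-1}\omega_{j-1}=0$. Together they show that $|y_j|\le\rho$ for every monomial of $\omega_j$. By induction, $|y_i|\le j\rho$ for all $i\le j$. So the exponents of $\omega_d$ satisfy $|y|_\infty\le d\rho$, and its coefficients are at most $Cn^dW$.

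Put $\eta_j=\omega_j/(fF^j)$ and $\beta_j^\pm=\Pi_j^\pm\omega_{j-1}/(fF^{j-1})$. Then $\eta_0=1$, $\beta_j^++\beta_j^-=\eta_{j-1}$ and $d\beta_j^\pm=\pm\eta_j$. Let $\chi_j$ be a fixed smooth function of $\theta_j$, equal to $0$ for $\theta_j\le-1$ and to $1$ for $\theta_j\ge1$. The form $\kappa_j=(1-\chi_j)\beta_j^+-\chi_j\beta_j^-$ satisfies $d\kappa_j=\eta_j-d\chi_j\wedge\eta_{j-1}$. Iterating, we find on $\{F\ne0\}$
\begin{equation}\label{eq:thom}
\eta_d=\Theta+d\kappa,\qquad\Theta=d\chi_d\wedge\dots\wedge d\chi_1,\qquad\kappa=\sum_{j=1}^d(-1)^{d-j}d\chi_d\wedge\dots\wedge d\chi_{j+1}\wedge\kappa_j.
\end{equation}
Consider a monomial $z^y$ in the numerator of the $j$th term of $\kappa$, on the support of its cutoffs. For $i<j$ we have $|y_i|\le d\rho$. For $i\ge j$ we have $y_i\theta_i\le|y_i|\le Cn$. The coefficients of these monomials have absolute sum at most $e^{Cn}$. Also, $|F|^{-1}\le Ce^{C\Psi}$ on $\{g_v\le\I_\phi(v)+1\}$, since $\I_\phi$ is bounded on $\Delta$. On this set, therefore,
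\begin{equation}\label{eq:forms}
|\eta_d|\le Cn^dWe^{C_4\Psi+ng_v},\qquad|\kappa|\le e^{Cn}e^{C_4\Psi+ng_v},
\end{equation}
where $C_4$ depends only on $\phi$.

\emph{Step 2: the chain.} Choose $K_0\ge1$ with $c_2K_0\ge C_4+1$. Take $\delta=K_0/n$ in Lemma \ref{lem:penalty}, and let $Z=\{\tilde g\le\I_\phi(v)+1/n\}$. By that lemma, $X\setminus Z$ does not carry the torus. On $Z$ we have $ng_v\le n\I_\phi(v)+1-c_2K_0(\Psi-\Psi_0)$, with $\Psi_0\le C_2\log(2n)$. So \eqref{eq:forms} gives, for some $N'$,
\begin{equation}\label{eq:forms2}
|\eta_d|\le Cn^{N'}We^{n\I_\phi(v)},\qquad|\kappa|\le e^{Cn-\Psi}\qquad\text{on }Z.
\end{equation}

Let $L$ be large, $M=\{\Psi<L\}$, $Z_L=Z\cap\{\Psi\le L\}$ and $Z_L'=Z\cap\{\Psi=L\}$. The class of $\T^d$ in $H_d(M,M\setminus Z)$ is not zero. Lefschetz duality in the oriented $2d$-manifold $M$ identifies this group with $H^d_c(Z\cap M)=H^d(Z_L,Z'_L)$. Under this identification the class of $\T^d$ becomes the restriction of its Thom form, which is $\pm\Theta$. Lemma \ref{lem:tame} therefore gives an integral chain $\gamma$ in $Z_L$, with boundary in $Z_L'$ and mass at most $CL^d$, such that $\int_\gamma\Theta\ne0$. This integral is an intersection number, so its modulus is at least $1$.

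Let $\chi$ be a function of $\Psi$ with $0\le\chi\le1$ and $|d\chi|\le C$, equal to $1$ for $\Psi\le L-1$ and to $0$ near $\Psi=L$. By Stokes' theorem and \eqref{eq:thom}, $\int_\gamma\Theta=\int_\gamma(\chi\eta_d+d\chi\wedge\kappa)$. Hence \eqref{eq:forms2} gives
\[
1\le CL^d\big(n^{N'}We^{n\I_\phi(v)}+e^{Cn-L}\big).
\]
If $L$ is a large constant multiple of $n$, the second term contributes at most $1/2$, and \eqref{eq:glow} follows.
\end{proof}

We need two standard facts about a Stein manifold \cite{Hor}. Holomorphic functions extend from closed submanifolds (Cartan). Complex cohomology is computed by the holomorphic de Rham complex (Serre).

\begin{proof}[Proof of Lemma \ref{lem:move}]
\emph{Step 1. If $|\phi^{(n)}(x)|\le Cn^Ne^{-ns}$ whenever $|x/n-v|<h$, for some $h>0$, then $\I_\phi(v)\ge s$.}

Let $s_1<s_2<s$. The domain $D=\{(z,u)\in X\times\CC:|u|<e^{v\cdot\theta-s_1}\}$ is Stein, and $Y=\{g_v>s_1\}$ is isomorphic to its closed submanifold $\{u=F(z)\}$. Expand $Q\in\mathcal O(D)$ as $\sum_{n\ge0,x}c_{n,x}u^nz^{-x}$, and put $\mathcal L(Q)=\sum c_{n,x}\phi^{(n)}(x)$, where $\phi^{(0)}$ is the unit mass at $0$. Cauchy's estimates on the compact set $\{|\theta|\le A,\ |u|=e^{v\cdot\theta-s_2}\}$ give
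\[
|c_{n,x}|\le e^{ns_2-A|x-nv|}\sup|Q|,
\]
the supremum being over that set. Use the hypothesis when $|x-nv|<hn$, and $\|\phi^{(n)}\|_1\le\|\phi\|_1^n$ otherwise. With $A$ large, we see that $\mathcal L$ is a continuous functional on $\mathcal O(D)$.

For a finite sum $Q$, $\mathcal L(Q)$ is the constant term of $Q(z,F(z))$. Put $D_j=z_j\partial_{z_j}+z_j(\partial_{z_j}F)\partial_u$. By density, $\mathcal L$ annihilates $(u-F)Q$ and $D_jQ$ for every $Q\in\mathcal O(D)$.

Suppose that $Y$ does not carry the torus. Then $dz_1\wedge\dots\wedge dz_d/(z_1\cdots z_d)$ has no periods on $Y$, so $1=\sum_jz_j\partial_{z_j}Q_j$ with $Q_j\in\mathcal O(Y)$. Extending the $Q_j$ to $D$, we get $1=\sum_jD_jQ_j+(u-F)Q_0$ with $Q_0\in\mathcal O(D)$. This contradicts $\mathcal L(1)=1$. Hence $\I_\phi(v)\ge s_1$, for every $s_1<s$.

\emph{Step 2. For $v\in\Delta$, $\I_\phi(v)$ is the lower limit of $\I_\phi(v')$ as $v'\to v$ with $\gap(v')>0$.}

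Otherwise, by lower semicontinuity, there is $s>\I_\phi(v)$ below this lower limit. Let $\sigma=\prod_{a\in\mathcal A}a$ and $q=|\mathcal A|$. The bound \eqref{eq:gup}, which used only Lemma \ref{lem:cycle}, gives
\begin{equation}\label{eq:sigma}
|\sigma(x/n)\phi^{(n)}(x)|\le Cn^{2d}e^{-ns}\qquad\text{for $x/n$ near $v$}.
\end{equation}
Multiplying coefficients by $x_j$ amounts to applying $z_j\partial_{z_j}$, so
\[
\sum_xn^q\sigma(x/n)\phi^{(n)}(x)z^x=G(n,z)F^{n-q},
\]
where $G$ is a polynomial in $n$ and the $z_j^{\pm1}$. It is not zero, because by \cite{DK} the points $x/n$ with $\phi^{(n)}(x)\neq0$ are dense in $\Delta$. Hence there are $y\in\Z^d$ and a multi-index $\beta$ such that $\partial_z^\beta(z^yG)$ is a non-zero polynomial $p(n)$ in $n$ alone. We now use the identity
\[
\big(F\partial_{z_j}-l\,\partial_{z_j}F\big)(HF^l)=(\partial_{z_j}H)F^{l+1}.
\]
Applied $|\beta|$ times, it turns $z^yGF^{n-q}$ into $p(n)F^{n-q+|\beta|}$. Each application shifts exponents by a bounded amount, with coefficients $O(n)$. So \eqref{eq:sigma} implies the hypothesis of Step 1, and $\I_\phi(v)\ge s$, a contradiction.

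\emph{Step 3.} Fix a point $v_{\mathcal C}$ in each chamber $\mathcal C$, and let $v=x/n$. By Step 2, there are a chamber $\mathcal C$ and points $v_j\in\mathcal C$ with $v_j\to v$ and $\I_\phi(v_j)\to\I_\phi(v)$. Let $K_1$ be a large constant, $n\ge K_1$, and let $x'$ be a lattice point nearest to $x+K_1(v_{\mathcal C}-v)$. By concavity, $\gap\ge K_1\gap(v_{\mathcal C})/n$ at $v+(K_1/n)(v_{\mathcal C}-v)$. Rounding changes each $a\in\mathcal A$ by $O(1/n)$. So $x'/n\in\mathcal C$ and $\gap(x'/n)\ge K_0/n$. Apply \eqref{eq:loglip} to $v_j$ and $x'/n$, and let $j\to\infty$.
\end{proof}

\section{Examples}\label{sec:ex}

For $\beta>-1$ and $\xi=(\xi_1,\xi')\in\R\times\R^{d-1}$, let
\[
P(\xi)=\xi_1^4+2\beta\xi_1^2|\xi'|^2+|\xi'|^4.
\]
For $d=2$, these are the symbols studied in \cite{BB}. For small $c>0$, the trigonometric polynomial $1-cP(2\sin(\xi_1/2),\dots,2\sin(\xi_d/2))$ is the Fourier transform of a function $\phi$ satisfying (H), with $\Omega(\phi)=\{0\}$, zero drift and polynomial $cP$. The factor $c$ only rescales space, so we work with $P$. With $e=(1,0,\dots,0)$, $s=\xi_1^2$ and $u=|\xi'|^2$,
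\begin{equation}\label{eq:quartic}
\Re P(\xi-ie)=s^2-6s+1+2\beta(s-1)u+u^2.
\end{equation}

\subsection{A non-convex exponent}

Let $d=2$ and $-1<\beta<0$. The function $S=\I_P^\#$ is convex, even in each variable and homogeneous of degree $4$. So for $y=4S(e)e$, the supremum defining $S^\#(y)$ is attained at $\theta=e$. Thus $S^\#(y)$ is the minimum of $\Re f_y$ on $\R^2-ie$.

The right side of \eqref{eq:quartic} equals $(u+\beta(s-1))^2+(1-\beta^2)(s-1)^2-4s$. The minimum is therefore attained only at the four points with $s=1+2/(1-\beta^2)$ and $u=-\beta(s-1)>0$. At these points $\partial_2f_y=4\xi_2(\beta(\xi_1-i)^2+\xi_2^2)\ne0$. Pushing the plane slightly along the gradient of $\Re f_y$ near them raises the minimum. Hence $\I_P(y)>S^\#(y)$, and $\I_P$ is not convex by Proposition \ref{prop:rate}.

\subsection{The polynomial factor cannot be removed}

Let $\beta=4$ and $y=60e$. The right side of \eqref{eq:quartic} is $(s+u-4)^2+6su+2s-15$. So $\Re f_y\ge45$ on $\R^d-ie$, with equality exactly where $\xi_1=0$ and $u=4$. On this plane,
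\[
f_y=(\xi_1-i)^4+8(\xi_1-i)^2u+u^2+60i(\xi_1-i).
\]
As a function of $(\xi_1,u)$, it has a critical point at $(0,4)$, with value $45$ and Hessian $\left(\begin{smallmatrix}52&-16i\\-16i&2\end{smallmatrix}\right)$. Polar coordinates in $\xi'$ and Laplace's method give $H_P^t(ty)\sim ct^{-1}e^{-45t}$ with $c\ne0$. It follows that $\I_P(y)=45$. For $x=t^{3/4}y$ we have $H_P^1(x)=t^{d/4}H_P^t(ty)$, so
\[
|H_P^1(x)|e^{\I_P(x)}\sim|c|\,t^{d/4-1}\qquad(t\to\infty).
\]
This is unbounded for $d\ge5$. If the Gaussian estimate of Theorem \ref{thm:LLT} held with $N=0$, then letting $n\to\infty$ in the local limit theorem would show that it is bounded.

\appendix
\section{Appendix: Proof of Proposition \ref{prop:rate}}

\emph{Step 1: elementary properties.} For fixed $s$ and bounded $w$, the set $\{\Re f_w>s\}$ contains the complement in $\R^d$ of a fixed ball. Hence all large spheres and ellipsoids are homologous in it, and $\I_P:\CC^d\to(-\infty,\infty]$ is lower semicontinuous. It is semi-algebraic by the triviality theorem. Homogeneity follows from $f_{r^{I-E^\top}w}(r^Ez)=rf_w(z)$.

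Let $y$ be real, and span a large sphere $\partial B$ by $B-i\theta$ and a cylinder. By \eqref{eq:RSC}, this gives $\I_P(y)\ge S^\#(y)$. Also $S^\#(y)>0$ for $y\ne0$, because $S(\theta)\le CR(\theta)=O(|\theta|^2)$ near $0$.

We claim that $\I_P(0)=0$. Clearly $\I_P(0)\ge0$. If $\I_P(0)>0$, then $\int_{\R^d}qe^{-tP}$ decays exponentially in $t$ for every polynomial $q$. If $q$ is a monomial in coordinates that diagonalize $E$, this integral is a constant times a power of $t$, so it vanishes. Then all derivatives of the entire function $H_P^1$ vanish at $0$, which is impossible.

\emph{Step 2: $-\I_P$ is plurisubharmonic.} Fix $w_0,w_1\in\CC^d$ and a polynomial $p$ in one variable such that $-\I_P(w_0+uw_1)<\Re p(u)$ for $|u|=1$. It suffices to show that $-\I_P(w_0)\le\Re p(0)$. Let
\[
Y=\{(z,u)\in\CC^{d+1}:\Re(f_{w_0+uw_1}(z)+p(u))>0\},
\]
with slices $Y_u\subset\CC^d$. The set $Y$ has the form $\{|G|<1\}$ with $G$ entire. So $Y$ and $Y_0$ are Stein, and polynomials are dense in $\mathcal O(Y)$ by the Oka-Weil theorem \cite{Hor}.

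Choose a ball $B$ such that $Y_u$ contains the closure of $\R^d\setminus B$ for all $|u|\le1$. By hypothesis and compactness, there are finitely many closed arcs $A_l$ covering the unit circle, and chains $\gamma_l$ spanning $\partial B$, with $\gamma_l\times A_l\subset Y$. We must show that $\partial B$ bounds in $Y_0$. By Serre's theorem, it is enough to prove that $\int_{\partial B}\omega_0=0$ for every closed holomorphic $(d-1)$-form $\omega_0$ on $Y_0$.

Extend the coefficients of $\omega_0$ holomorphically to $Y$. This gives forms $\omega_u$ on $Y_u$ with $d_z\omega_u=u\,h(z,u)\,dz$ for some $h\in\mathcal O(Y)$. Given $\epsilon>0$, choose a polynomial $h'$ with $|h-h'|\le\epsilon$ on each $\gamma_l\times A_l$. Write $h'dz=d_z\beta_u$, where $\beta_u$ has polynomial coefficients. The function
\[
\Phi(u)=\int_{\partial B}(\omega_u-u\beta_u)
\]
is holomorphic near the closed unit disc. On $A_l$, Stokes' theorem gives $|\Phi(u)|=|\int_{\gamma_l}(h-h')dz|\le C\epsilon$, with $C$ independent of $\epsilon$. By the maximum principle, $|\int_{\partial B}\omega_0|=|\Phi(0)|\le C\epsilon$. Now let $\epsilon\to0$.

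\emph{Step 3: continuity.} Suppose that $\I_P(w)<s$, and that $w$ lies in the closure of the semi-algebraic set $\{\I_P>s\}$. By the curve selection lemma \cite{BCR}, there is a real-analytic arc $\gamma$ with $\gamma(0)=w$ and $\I_P(\gamma(u))>s$ for small $u>0$. Extend $\gamma$ holomorphically to a disc. Then $-\I_P\circ\gamma$ is subharmonic. A segment is not thin at its endpoint \cite[Section 3.8]{Ran}, so
\[
\I_P(w)=\liminf_{u\downarrow0}\I_P(\gamma(u))\ge s,
\]
a contradiction. Thus $\I_P$ is continuous wherever it is finite. Since $\I_P(0)=0$, it is finite near $0$, and everywhere by homogeneity. On $\R^d$, both $\I_P$ and $R^\#$ are continuous, positive off $0$ and homogeneous for the contracting group $r^{I-E^\top}$. They are therefore comparable.

\emph{Step 4: the transform.} From $\I_P\ge S^\#$ we get $\I_P^\#\le S$. For the converse we may use Lemma \ref{lem:chain}, whose proof needs only Steps 1--3. Write $x=t^{I-E^\top}y$ with $t=\max\{1,\I_P(x)\}$, so that $H_P^1(x)=t^\mu H_P^t(ty)$. Taking $\rho=\rho_0t^{1/a}$ gives
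\[
|H_P^1(x)|\le C(1+\I_P(x))^Ne^{-\I_P(x)}.
\]
Since $e^{-P(\xi-i\theta)}=\int H_P^1(x)e^{ix\cdot\xi+x\cdot\theta}dx$, it follows that $S(\theta)\le C_\epsilon+((1-\epsilon)\I_P)^\#(\theta)$ for each $\epsilon\in(0,1)$. Replace $\theta$ by $r^E\theta$, divide by $r$, and let $r\to\infty$ and then $\epsilon\to0$. This gives $S\le\I_P^\#$. \qed

\begin{thebibliography}{99}\small
\bibitem{ARV} P. H. Alves, E. Randles and J. M. Valdovinos, Generalized Gaussian estimates and local limit theorems for discrete convolution powers of complex functions: the $d$-dimensional case, arXiv:2602.13437.
\bibitem{BB} G. Barbatis and P. Branikas, On the heat kernel of a class of fourth order operators in two dimensions: sharp Gaussian estimates and short time asymptotics, \emph{J. Differential Equations} 265 (2018); arXiv:1712.02963.
\bibitem{BD} G. Barbatis and E. B. Davies, Sharp bounds on heat kernels of higher order uniformly elliptic operators, \emph{J. Operator Theory} 36 (1996).
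\bibitem{BK} G. Barbatis and E. Karafylis, The fundamental solution of a family of anisotropic fourth-order parabolic equations: small-time asymptotics and related Gaussian estimates, arXiv:2610.39686.
\bibitem{BMP} Y. Baryshnikov, S. Melczer and R. Pemantle, Stationary points at infinity for analytic combinatorics, \emph{Found. Comput. Math.} 22 (2022); arXiv:1905.05250.
\bibitem{BCR} J. Bochnak, M. Coste and M.-F. Roy, \emph{Real Algebraic Geometry}, Springer, 1998.
\bibitem{CM} K. Cho and K. Matsumoto, Intersection theory for twisted cohomologies and twisted Riemann's period relations I, \emph{Nagoya Math. J.} 139 (1995).
\bibitem{Co25} L. Coeuret, Local limit theorem for complex valued sequences, \emph{Asymptot. Anal.} (2025).
\bibitem{CF22} J.-F. Coulombel and G. Faye, Generalized Gaussian bounds for discrete convolution powers, \emph{Rev. Mat. Iberoam.} 38 (2022).
\bibitem{CF24} J.-F. Coulombel and G. Faye, The local limit theorem for complex valued sequences: the parabolic case, \emph{C. R. Math.} 362 (2024).
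\bibitem{CP} M. Czapla and W. Paw{\l}ucki, Strict $C^1$-triangulations in o-minimal structures, \emph{Topol. Methods Nonlinear Anal.} 52 (2018).
\bibitem{vdD} L. van den Dries, \emph{Tame Topology and O-minimal Structures}, Cambridge University Press, 1998.
\bibitem{DK} J. J. Duistermaat and W. van der Kallen, Constant terms in powers of a Laurent polynomial, \emph{Indag. Math.} 9 (1998), 221--231.
\bibitem{EP} M. A. Evgrafov and M. M. Postnikov, Asymptotic behavior of Green's functions for parabolic and elliptic equations with constant coefficients, \emph{Math. USSR-Sb.} 11 (1970), 1--24.
\bibitem{GF73} S. G. Gindikin and M. V. Fedoryuk, Asymptotics of the fundamental solution of a Petrovskii parabolic equation with constant coefficients, \emph{Math. USSR-Sb.} 20 (1973), 519--542.
\bibitem{GF74} S. G. Gindikin and M. V. Fedoryuk, Saddle points of parabolic polynomials, \emph{Math. USSR-Sb.} 23 (1974), 362--381.
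\bibitem{Hi} H. Hironaka, Resolution of singularities of an algebraic variety over a field of characteristic zero, \emph{Ann. of Math.} 79 (1964).
\bibitem{Hor} L. H\"ormander, \emph{An Introduction to Complex Analysis in Several Variables}, 3rd ed., North-Holland, 1990.
\bibitem{Palais} R. S. Palais, Morse theory on Hilbert manifolds, \emph{Topology} 2 (1963).
\bibitem{PW} R. Pemantle and M. C. Wilson, \emph{Analytic Combinatorics in Several Variables}, Cambridge University Press, 2013.
\bibitem{Pham} F. Pham, Vanishing homologies and the $n$ variable saddlepoint method, \emph{Proc. Sympos. Pure Math.} 40, Part 2 (1983).
\bibitem{RSC17} E. Randles and L. Saloff-Coste, Convolution powers of complex functions on $\Z^d$, \emph{Rev. Mat. Iberoam.} 33 (2017); arXiv:1507.03501.
\bibitem{Ran} T. Ransford, \emph{Potential Theory in the Complex Plane}, Cambridge University Press, 1995.
\bibitem{Wilkie} A. J. Wilkie, Model completeness results for expansions of the ordered field of real numbers by restricted Pfaffian functions and the exponential function, \emph{J. Amer. Math. Soc.} 9 (1996).
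\end{thebibliography}
\end{document}
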